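\documentclass{amsart}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cmcone}{\mbox{\rm CMC}-$1$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[CMC-1 surfaces with irregular ends from one trace]{
  A short construction of symmetric\\ mean curvature $1$ surfaces
  in $H^3$\\ with irregular ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossman, Umehara and Yamada showed that suitable meromorphic data on a
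closed Riemann surface tiled by triangles give a $1$-parameter family of
constant mean curvature $1$ (\cmcone) surfaces with irregular ends in the
hyperbolic $3$-space $H^3$. We give a simpler proof. Both Gauss maps are
obtained from one scalar differential equation on the thrice-punctured
sphere, whose monodromy is determined by a single real trace. No existence
or classification theorem for spherical triangles is used, and the
triangle need not have a right angle. The same equation shows that all of
their Platonic examples are irreducible, as they expected.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a closed Riemann surface with finitely many points removed.
By Bryant's representation \cite{Br}, a conformal \cmcone{} immersion
$f\colon M\to H^3$ is described by two Gauss maps, and to construct $f$
one has to control the monodromy of both:
\begin{enumerate}
\item The hyperbolic Gauss map $G$ must be single-valued on $M$. An end
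 across which $G$ does not extend meromorphically is called
 \emph{irregular}.
\item The secondary Gauss map may be multi-valued, but its monodromy must
 lie in $\SU(2)$. The surface is \emph{reducible} if this monodromy group
 can be diagonalized, and \emph{irreducible} if it cannot.
\end{enumerate}

The first irregular end to be described was that of Bryant's Enneper
cousin. Collin, Hauswirth and Rosenberg \cite{CHR} and Yu \cite{Yu}
proved that irregular ends are never embedded. Irreducible surfaces with
irregular ends and finite total curvature were first found by Rossman,
Umehara and Yamada \cite{RUY2}, as applications of a general existence
theorem \cite[Theorem~2.3]{RUY2} for surfaces generated by reflecting a
triangle. Their proof takes a family of abstract spherical triangles,
together with the matrices of their reflections, from the classification
of spherical metrics with three cone points \cite{UY2}. It then follows
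two triples of reflection matrices on the universal cover of $M$, shows
by an eigenvalue argument that one angle is unaffected by the
deformation, adjusts another angle, and closes the periods by composing
the reflections.

Our aim is to prove the same theorem with much less. We divide by the
orientation-preserving symmetries and consider the equation
\[
   y''+\bigl(r_B(w)-t\,q(w)\bigr)\,y=0\qquad\text{on }\C\setminus\{0,1\},
\]
where $y''+r_By=0$ is a hypergeometric equation, $B$ is the angle of the
triangle at the end, and $t\,q\,dw^2$ is the Hopf differential. The
exponents at $0$ and $1$ do not depend on $(t,B)$. So the monodromy depends
only on one real trace $T(t,B)$, and it is unitary near the initial
parameters $(0,B_0)$. This observation meets both of the requirements
above. At $(0,B)$ it produces the secondary Gauss map, and with it the
spherical triangle. On the curve $T(t,B)=T(0,B_0)$ it produces a
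single-valued hyperbolic Gauss map. No reflection has to be lifted or
represented by a matrix.

We keep two ideas from \cite{RUY2}: the angle $B$ is found by the implicit
function theorem (compare \cite{RUY1}), and a diagonal conjugation makes
the monodromy unitary. The other tools are also known. The hypergeometric
description of triangles is due to Riemann and Schwarz. It was applied to
spherical metrics by Eremenko \cite{Er}, and Bobenko, Pavlyukevich and
Springborn \cite{BPS} used hypergeometric functions for \cmcone{} trinoids.
That three traces determine an irreducible pair of matrices goes back to
Vogt and Fricke (see \cite{Go}); we prove the case we need.
Lemma~\ref{lem:quot} is the formula for the osculating M\"obius map, as in
Small \cite{Sm} and Lam \cite{La}. For CMC surfaces in $\R^3$, Kilian and
Schmitt \cite{KS} and Kilian, Mota and Schmitt \cite{KMS} constructed
irregular ends by unitarizing the monodromy of scalar equations. What we
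add is the reduction of the whole theorem of \cite{RUY2} to the one
function $T$, and a stronger irreducibility theorem.

Section~\ref{sec:prelim} collects the standard facts that we use.
Section~\ref{sec:statement} states the existence theorem
(Theorem~\ref{thm:main}) and the irreducibility theorem
(Theorem~\ref{thm:irred}). They are proved in Sections~\ref{sec:proof}
and~\ref{sec:irred} respectively, and the first proof is independent of
the second.

\section{Preliminaries}\label{sec:prelim}

\subsection*{CMC-1 surfaces in $H^3$}
We use the model $H^3=\{XX^*\,;\,X\in\SL(2,\C)\}$. For a non-constant
meromorphic function $h$ and a local coordinate $z$, put
\[
  S_z(h)=\Bigl(\frac{h''}{h'}\Bigr)'-\frac12\Bigl(\frac{h''}{h'}\Bigr)^2,
  \qquad
  d\sigma_h^2=\frac{4\,|dh|^2}{(1+|h|^2)^2}.
\]
The Schwarzian derivative $S_z(h)$ is unchanged by M\"obius
transformations of $h$, and the pseudometric $d\sigma^2_h$ determines $h$
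up to the M\"obius action of $\SU(2)$. The \emph{branch order} of $h$ at a
point is its local degree minus one. We need Bryant's representation in
the following form.

\begin{fact}[\cite{Br,UY1}]\label{fact:bryant}
Let $h$ be a non-constant meromorphic function and $P$ a holomorphic
$2$-differential whose order at each point is the branch order of $h$.
Then the right-hand side of
\begin{equation}\label{eq:bryant}
  F^{-1}dF=\begin{pmatrix}h&-h^2\\ 1&-h\end{pmatrix}\frac{P}{dh}
\end{equation}
is holomorphic, and every local solution $F$ in $\SL(2,\C)$ gives a
conformal \cmcone{} immersion $f=FF^*$ with secondary Gauss map $h$ and
Hopf differential $P$. Its fundamental forms, Gaussian curvature $K$ and
hyperbolic Gauss map $G$ satisfy
\begin{gather}
  ds^2=\frac{4|P|^2}{d\sigma_h^2},\qquad
  I\!I=ds^2-P-\overline P,\qquad
  d\sigma_f^2:=(-K)\,ds^2=d\sigma_h^2,\label{eq:forms}\\
  \bigl(S_z(h)-S_z(G)\bigr)\,dz^2=2P.\label{eq:schwarz}
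\end{gather}
\end{fact}

\subsection*{Second order equations}
The facts in this paragraph and the next are classical; see \cite{Hi}.
Consider $y''+r(w)y=0$ with $r$ rational. By a \emph{fundamental matrix}
and its \emph{ratio} we mean
\[
  Y=\begin{pmatrix}y_1&y_1'\\ y_2&y_2'\end{pmatrix}\in\SL(2,\C),
  \qquad h=\frac{y_1}{y_2},
\]
where $y_1,y_2$ are solutions. The ratios are exactly the solutions of
$S_w(h)=2r$. They differ from one another by M\"obius transformations, and
are unbranched away from the poles of $r$. Continuation along a loop
$\ell$ replaces $Y$ by $\rho(\ell)Y$, and $h$ by its M\"obius transform
under $\rho(\ell)\in\SL(2,\C)$. A change of $Y$ conjugates the
\emph{monodromy} representation $\rho$.

Suppose that $r=(1-\theta^2)/(4w^2)+O(w^{-1})$ at $0$, with
$\theta\in\R^+\setminus\Z$. Then there are two \emph{Frobenius solutions}
\begin{equation}\label{eq:frob}
   w^{(1\pm\theta)/2}\,(1+c_1^\pm w+c_2^\pm w^2+\cdots).
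\end{equation}
The monodromy about $0$ has the distinct eigenvalues $-e^{\pm i\pi\theta}$,
and its eigenfunctions are the multiples of these two solutions. The
series are real if $r$ is real, and for fixed $\theta$ they depend
continuously on parameters in $r$. The same holds at other finite points.
It also holds at $\infty$, with series in $1/w$, if
$r=(1-\theta^2)/(4w^2)+O(w^{-3})$ there.

\begin{lemma}[cf.\ \cite{Sm,La}]\label{lem:quot}
Let $Y$ and $\widetilde Y$ be fundamental matrices of $y''+ry=0$ and
$y''+(r-\varphi)y=0$, and let $h$ be the ratio of $Y$. Then
$F=\widetilde YY^{-1}$ solves \eqref{eq:bryant} with $P=\varphi\,dw^2$.
\end{lemma}

\begin{proof}
We have $Y^{-1}Y'=\left(\begin{smallmatrix}0&-r\\1&0\end{smallmatrix}\right)$,
and likewise for $\widetilde Y$. As $h'=-1/y_2^2$,
\[
  F^{-1}F'=Y\begin{pmatrix}0&\varphi\\0&0\end{pmatrix}Y^{-1}
  =\varphi\begin{pmatrix}-y_1y_2&y_1^2\\-y_2^2&y_1y_2\end{pmatrix}
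  =\frac{\varphi}{h'}\begin{pmatrix}h&-h^2\\1&-h\end{pmatrix}.
  \qedhere
\]
\end{proof}

\section{Surfaces generated by reflections of a triangle}
\label{sec:statement}

The setting is that of \cite[Section~2]{RUY2}. Let $\overline M$ be a
closed Riemann surface, and $D\subset\overline M$ a closed triangle with
real analytic edges and vertices $V_1,V_2,V_3$. Let $\mu_1,\mu_2,\mu_3$ be
anti-holomorphic reflections of $\overline M$ in the three edges. We say
that $\overline M$ is \emph{generated} by $D$ if $D$ is a fundamental
domain for the group $\Gamma=\langle\mu_1,\mu_2,\mu_3\rangle$, that is, if
the triangles $\gamma D$ $(\gamma\in\Gamma)$ tile $\overline M$. A
meromorphic $2$-differential $Q$ is \emph{symmetric} if
$\mu_j^*Q=\overline Q$ for each $j$.

We write $d\sigma^2=d\sigma^2_{A,B,C}$ when $d\sigma^2$ is a
$\Gamma$-invariant conformal pseudometric on $\overline M$ which makes $D$
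a spherical triangle with angles $A,B,C$ at $V_1,V_2,V_3$. This means that
$d\sigma^2$ has curvature $1$, is non-singular except for conical points
at the vertices of the tiling, and gives $D$ these angles, which may
exceed $\pi$. The edges are then geodesics, since they are fixed by
isometries.

\begin{theorem}\label{thm:main}
Let $\overline M$ be generated by $D$. Let $g$ be a meromorphic function
and $Q$ a symmetric meromorphic $2$-differential on $\overline M$, and put
$M=\overline M\setminus\{p_1,\dots,p_n\}$, where the $p_j$ are the poles of
$Q$. Assume that{\rm:}
\begin{enumerate}
\item\label{h:angle} $d\sigma_g^2=d\sigma^2_{A,B_0,C}$ with
  $A,B_0,C\in\R^+\setminus\pi\Z$.
\item\label{h:pole} The only pole of $Q$ in $D$ is $V_2$, and
  $\ord_{V_2}Q\le-3$.
\item\label{h:branch} At each point of $M$, the order of $Q$ is the branch
  order of $g$.
\end{enumerate}
Then there are $\varepsilon>0$, a real analytic function $B(t)$ on
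$(-\varepsilon,\varepsilon)$ with $B(0)=B_0$, and a smooth family of
conformal \cmcone{} immersions $f_t\colon M\to H^3$
$(0<|t|<\varepsilon)$ such that{\rm:}
\begin{enumerate}
\item[(i)] $f_t$ has Hopf differential $tQ$, and
  $d\sigma^2_{f_t}=d\sigma^2_{A,B(t),C}$.
\item[(ii)] $f_t$ is complete, has finite total curvature, and has an
  irregular end at every $p_j$.
\item[(iii)] $f_t\circ\mu_j=R_j\circ f_t$ for reflections $R_1,R_2,R_3$ in
  totally geodesic planes of $H^3$. Thus these reflections generate the
  surface from the piece $f_t(D\setminus\{V_2\})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~2.3 of \cite{RUY2} is the case $C=\pi/2$, and the genus one example
in that paper has $C=3\pi/2$. At $t=0$ the map is constant, both here and
in \cite{RUY2}, so this value has to be excluded in either statement.
\end{remark}

The following result contains \cite[Theorem~2.5]{RUY2}, where $C=\pi/2$
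and a certain residue is required to be non-zero in addition.

\begin{theorem}\label{thm:irred}
If $A$ and $C$ are not both congruent to $\pi/2$ modulo $\pi$, then the
surfaces $f_t$ constructed for Theorem~{\rm\ref{thm:main}} are irreducible
for all small $t\ne0$.
\end{theorem}

None of the examples in \cite[Sections~3 and~5]{RUY2} has
$A\equiv\pi/2\pmod\pi$. Irreducibility was checked there for the dihedral
examples and the first tetrahedral one, and was expected for the other
Platonic examples.

\begin{corollary}
For small $t\neq0$, all of the dihedral, Platonic and genus one examples of
{\rm\cite{RUY2}} are irreducible.
\end{corollary}

\section{Proof of the main theorem}\label{sec:proof}

Put $\Sigma=\C\setminus\{0,1\}$ and $(a,b,c)=(A,B,C)/\pi$, where $B$ varies
in a small interval about $B_0$ that is contained in $\R^+\setminus\pi\Z$.

\subsection*{Step 1: Passing to the quotient}
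Map $D$ conformally onto the upper or lower half-plane by a function $w$
with $w(V_3)=0$, $w(V_1)=1$ and $w(V_2)=\infty$. By reflection, $w$ extends
meromorphically to $\overline M$, with $w\circ\mu_j=\overline w$. It is
branched only over $0,1,\infty$, and its fibers are the orbits of the group
$\Gamma^+$ of holomorphic elements of $\Gamma$. By \eqref{h:pole},
$M=w^{-1}(\C)$. Put $M^\circ=w^{-1}(\Sigma)$.

Since $Q$ is symmetric, $Q=q(w)\,dw^2$ for a real rational function $q$.
By \eqref{h:pole}, $q$ has no poles in $\Sigma$. Its poles at $0$ and $1$
are at most simple, because a pole of order $\ge2$ of a $2$-differential
remains a pole after pulling back.

By \eqref{h:angle}, $g$ is unbranched on $M^\circ$, and $\Gamma^+$ changes
it only by elements of $\SU(2)$. Hence $S_w(g)$ is a rational function of
$w$ without poles in $\Sigma$. Take a coordinate $z$ at $V_3$ with $w=z^m$.
The angle of $D$ is $\pi/m$ in this coordinate and $C$ in $d\sigma_g^2$, so
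\begin{equation}\label{eq:degree}
   \text{the local degree of $g$ at $V_3$ is $mc$.}
\end{equation}
The chain rule $S_w(g)\,dw^2=\bigl(S_z(g)-S_z(w)\bigr)dz^2$ now shows that
the leading term of $S_w(g)$ at $0$ is $(1-c^2)/(2w^2)$. The same argument
applies at $V_1$ and $V_2$. We obtain Schwarz's formula $S_w(g)=2r_{B_0}$,
where
\[
  r_B(w)=\frac{1-c^2}{4w^2}+\frac{1-a^2}{4(w-1)^2}
         +\frac{a^2+c^2-b^2-1}{4w(w-1)},
\]
since the difference of the two sides has at most simple poles at $0$ and
$1$ and is $O(w^{-3})$ at $\infty$. Note that
$r_B=(1-b^2)/(4w^2)+O(w^{-3})$ at $\infty$.

For real $t$, consider the equation
\begin{equation}\tag{$E_{t,B}$}
    y''+(r_B-tq)\,y=0\qquad\text{on }\Sigma .
\end{equation}
We have shown that $g$ is a ratio for $(E_{0,B_0})$, and that the ratio in
question has its monodromy in $\SU(2)$.

\subsection*{Step 2: One trace determines the monodromy}
Choose free generators $\ell_0,\ell_1$ of $\pi_1(\Sigma)$ which go once
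around $0$ and $1$ and whose product is the circle $|w|=2$. Let $\rho$ be
the monodromy of $(E_{t,B})$. The term $tq$ does not affect the double
poles at $0$ and $1$. So by \eqref{eq:frob}, for all $(t,B)$, the matrix
$\rho(\ell_0)$ has the eigenvalues $\lambda:=-e^{iC}\notin\R$ and
$\bar\lambda$, and $\trace\rho(\ell_1)=-2\cos A$. Put
\[
    T(t,B):=\trace\rho(\ell_0\ell_1).
\]
This function is analytic in $(t,B)$. It is real, because the equation is
real, complex conjugation reverses the circle $|w|=2$, and
$\trace X^{-1}=\trace X$ in $\SL(2,\C)$. By \eqref{eq:frob} at $\infty$,
\begin{equation}\label{eq:T0}
    T(0,B)=-2\cos B .
\end{equation}

For $x\in\R$, define $\kappa=\kappa(x)\in\C$ by
$\kappa+\bar\kappa=-2\cos A$ and
$\lambda\kappa+\bar\lambda\bar\kappa=x$. When $|\kappa|<1$, put
$\delta=\sqrt{1-|\kappa|^2}$ and define
$\rho_x\colon\pi_1(\Sigma)\to\SU(2)$ by
\begin{equation}\label{eq:normal}
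  \rho_x(\ell_0)=\begin{pmatrix}\lambda&0\\0&\bar\lambda\end{pmatrix},
  \qquad
  \rho_x(\ell_1)=\begin{pmatrix}\kappa&-\delta\\ \delta&\bar\kappa\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:key}
{\rm(a)} If $T(t,B)=x$ and $|\kappa(x)|<1$, then $(E_{t,B})$ has a
fundamental matrix $Y_{t,B}$ with monodromy $\rho_x$.

{\rm(b)} The value $x_0:=T(0,B_0)$ satisfies $|\kappa(x_0)|<1$.
\end{lemma}

\begin{proof}
(a) Choose $Y$ with $\rho(\ell_0)=\diag(\lambda,\bar\lambda)$, and write
$\rho(\ell_1)=(\eta_{ij})$. The linear equations
\[
  \eta_{11}+\eta_{22}=-2\cos A,\qquad
  \lambda\eta_{11}+\bar\lambda\eta_{22}=x
\]
have the unique solution $\eta_{11}=\kappa$, $\eta_{22}=\bar\kappa$. Hence
$\eta_{12}\eta_{21}=-\delta^2\ne0$, and a diagonal conjugation gives
\eqref{eq:normal}.

(b) By Step~1, $(E_{0,B_0})$ has a fundamental matrix with unitary
monodromy, and we can diagonalize $\rho(\ell_0)$ within $\SU(2)$. Then
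$\kappa(x_0)$ is a diagonal entry of the unitary matrix $\rho(\ell_1)$. So
(b) can fail only if the whole monodromy is diagonal. In that case $y_1$
and $y_2$ are multiples of the two Frobenius solutions at each of
$0,1,\infty$. The two exponents in \eqref{eq:frob} add up to $1$. Thus
$y_1y_2$ is an entire function which vanishes at $0$ and $1$ and is
$O(|w|)$ at $\infty$. This forces $y_1y_2\equiv0$, which is impossible.
\end{proof}

By continuity, $Y_{t,B}$ is defined for all $(t,B)$ near $(0,B_0)$. We can
take it to be smooth in $(t,B)$, since in the proof of (a) the eigenvalues
$\lambda\neq\bar\lambda$ are constant and $\eta_{21}\ne0$.

\subsection*{Step 3: Closing the surface}
By \eqref{eq:T0}, $\partial_BT(0,B_0)=2\sin B_0\ne0$. The implicit function
theorem gives a real analytic function $B(t)$ for small $|t|$ with
\[
    B(0)=B_0,\qquad T(t,B(t))=x_0 .
\]
Put $x(t)=T(0,B(t))$. Let $h_t$ be the ratio of $Y_{0,B(t)}$, and set
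\[
    F_t:=Y_{t,B(t)}\,Y_{0,B(t)}^{-1},\qquad f_t:=F_tF_t^* .
\]
Through $w$, we view these as multi-valued maps on $M^\circ$. By
Lemma~\ref{lem:quot}, $F_t$ solves \eqref{eq:bryant} with $h=h_t$ and
$P=tQ$. Continuation along a loop in $M^\circ$, with image $\ell$ in
$\Sigma$, replaces $F_t$ by
\[
    \rho_{x_0}(\ell)\;F_t\;\rho_{x(t)}(\ell)^{-1}.
\]
The left factor is $\pm\id$, because $\rho_{x_0}$ is also the monodromy of
$h_0$, a M\"obius transform of the single-valued function $g$. The right
factor is unitary. Hence $f_t$ is single-valued on $M^\circ$.

On $M^\circ$, both $h_t$ and $g$ are unbranched. Near $V_3$, by
\eqref{eq:frob}, any branch of $h_t$ is a M\"obius transform of
\[
    w^c(1+\cdots)=z^{mc}(1+\cdots).
\]
By \eqref{eq:degree}, $h_t$ is therefore meromorphic at $V_3$, with the
same local degree as $g$. The same is true at every point over $0$ or $1$.
So by \eqref{h:branch}, Fact~\ref{fact:bryant} applies to $(h_t,tQ)$ near
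every point of $M$ when $t\neq0$. In particular the linear equation
\eqref{eq:bryant} has holomorphic coefficients at the points of
$M\setminus M^\circ$, so $F_t$ extends across them (smoothly in $t$, by
Cauchy's formula). Thus $f_t\colon M\to H^3$ is a conformal \cmcone{}
immersion with Hopf differential $tQ$ and secondary Gauss map $h_t$.

\subsection*{Step 4: The properties (i)--(iii)}
As $\rho_{x(t)}$ is unitary, $d\sigma^2_{h_t}$ is a well-defined metric on
$\Sigma$. At each of $0,1,\infty$, a unitary change of basis diagonalizes
the local monodromy, and turns $h_t$ into a constant multiple of the ratio
of the Frobenius solutions. So these three points are conical, with total
angles $2C$, $2A$ and $2B(t)$. The Frobenius series at $0$ are real, so the
metric is invariant under $w\mapsto\overline w$ near $0$, and hence on all
of $\Sigma$ by analyticity. Its pull-back $d\sigma^2_{f_t}$ is therefore
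$\Gamma$-invariant, and gives $D$ the angles $A,B(t),C$. This proves (i).

In a coordinate $z$ at $p_j$, the same normalization makes $h_t$ equal to
$z^\beta$ times a non-vanishing holomorphic function, with $\beta>0$. Thus
$S_z(h_t)$ has at most a double pole. By \eqref{eq:schwarz} and
\eqref{h:pole}, $S_z(G)$ has a pole of order at least $3$. The Schwarzian
derivative of a meromorphic function has no such pole, so the end is
irregular. Moreover $d\sigma^2_{h_t}$ is comparable to
$|z|^{2\beta-2}|dz|^2$. So it has finite area, and \eqref{eq:forms} gives
$ds^2\ge\mathrm{const}\cdot|z|^{-4}|dz|^2$ near $p_j$. This proves (ii).

By (i) and \eqref{eq:forms}, each $\mu_j$ preserves both fundamental forms
of $f_t$. By the uniqueness part of the fundamental theorem of surfaces,
$f_t\circ\mu_j=R_j\circ f_t$ for an isometry $R_j$ of $H^3$ that preserves
the unit normal field. At a point of the edge fixed by $\mu_j$, the
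differential of $R_j$ fixes the normal and the tangent of the edge, and
reverses the conormal. So $R_j$ is the reflection in a totally geodesic
plane. This proves (iii), and with it Theorem~\ref{thm:main}.\qed

\section{Irreducibility}\label{sec:irred}

We keep the notation of Section~\ref{sec:proof}. Observe that the two
matrices in \eqref{eq:normal} have no common eigenvector.

\begin{lemma}\label{lem:nonconst}
The function $B(t)$ is not constant.
\end{lemma}

\begin{proof}
Otherwise $T(t,B_0)=x_0$ for all real $t$, by analyticity. By
Lemma~\ref{lem:key}, no equation $(E_{t,B_0})$ then has a solution that is
an eigenfunction of the whole monodromy. Let $u_t$ be its Frobenius
solution with exponent $(1+c)/2$ at $0$, which is real on $(0,1)$. It
cannot be a multiple of a Frobenius solution at $1$, so its expansion at
$1$ involves the smaller exponent $(1-a)/2$. Consequently
\[
    u_t(w)\,w^{-(1+c)/2}\,(1-w)^{-(1-a)/2}
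\]
extends continuously to all $(t,w)\in\R\times[0,1]$, and does not vanish at
$w=0$ or $w=1$. The zeros of $u_t$ in $(0,1)$ are simple, so their number
is finite and independent of $t$. On the other hand, take a compact
interval $J\subset(0,1)$ on which $q\ne0$. As $t$ tends to one of
$\pm\infty$, the coefficient $r_{B_0}-tq$ tends to $+\infty$ uniformly on
$J$. By Sturm's comparison theorem the number of zeros is unbounded, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:irred}}]
Let $k$ be the local degree of $w$ at $V_2$. As in \eqref{eq:degree},
$kB_0\in\pi\Z$. Since $B(t)$ is analytic and not constant,
$kB(t)\notin\pi\Z$ for small $t\ne0$. Put $X_j=\rho_{x(t)}(\ell_j)$ for
$j=0,1$. The matrix $X=X_0X_1$ has eigenvalues $-e^{\pm iB(t)}$, so $X^k$
has distinct eigenvalues.

The loop $(\ell_0\ell_1)^k$ and its conjugates lift to closed loops about
ends of $M$. Hence $X^k$ and $X_jX^kX_j^{-1}$ $(j=0,1)$ belong to the
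monodromy group of the secondary Gauss map. If $f_t$ is reducible, these
matrices are diagonal in some basis. In that basis $X$ is diagonal, and
each $X_j$ is diagonal or anti-diagonal. Since $X=X_0X_1$, the two are of
the same kind, and since they have no common eigenvector, both are
anti-diagonal. Their traces $-2\cos C$ and $-2\cos A$ then vanish, contrary
to the hypothesis.
\end{proof}

\begin{thebibliography}{RUY2}

\bibitem[BPS]{BPS}
A.~I. Bobenko, T.~V. Pavlyukevich and B.~A. Springborn,
\emph{Hyperbolic constant mean curvature one surfaces: spinor
representation and trinoids in hypergeometric functions},
Math. Z. \textbf{245} (2003), 63--91.

\bibitem[Br]{Br}
R.~Bryant, \emph{Surfaces of mean curvature one in hyperbolic space},
Ast\'erisque \textbf{154--155} (1987), 321--347.

\bibitem[CHR]{CHR}
P.~Collin, L.~Hauswirth and H.~Rosenberg,
\emph{The geometry of finite topology Bryant surfaces},
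Ann. of Math. (2) \textbf{153} (2001), 623--659.

\bibitem[Er]{Er}
A.~Eremenko,
\emph{Metrics of positive curvature with conic singularities on the
sphere}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3349--3355.

\bibitem[Go]{Go}
W.~M. Goldman,
\emph{Trace coordinates on Fricke spaces of some simple hyperbolic
surfaces}, Handbook of Teichm\"uller Theory, Vol.~II, Eur. Math. Soc.,
2009, 611--684.

\bibitem[Hi]{Hi}
E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain},
Wiley, New York, 1976.

\bibitem[KMS]{KMS}
M.~Kilian, E.~Mota and N.~Schmitt,
\emph{Constant mean curvature trinoids with one irregular end},
arXiv:1808.05491.

\bibitem[KS]{KS}
M.~Kilian and N.~Schmitt,
\emph{Constant mean curvature cylinders with irregular ends},
arXiv:1106.5852.

\bibitem[La]{La}
W.~Y. Lam,
\emph{CMC-1 surfaces via osculating M\"obius transformations between circle
patterns}, arXiv:2007.04253.

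\bibitem[RUY1]{RUY1}
W.~Rossman, M.~Umehara and K.~Yamada,
\emph{Irreducible constant mean curvature $1$ surfaces in hyperbolic space
with positive genus}, T\^ohoku Math. J. \textbf{49} (1997), 449--484.

\bibitem[RUY2]{RUY2}
W.~Rossman, M.~Umehara and K.~Yamada,
\emph{Constructing mean curvature $1$ surfaces in $H^3$ with irregular
ends}, arXiv:0805.3751.

\bibitem[Sm]{Sm}
A.~J. Small,
\emph{Surfaces of constant mean curvature $1$ in $H^3$ and algebraic curves
on a quadric}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1211--1220.

\bibitem[UY1]{UY1}
M.~Umehara and K.~Yamada,
\emph{Complete surfaces of constant mean curvature-$1$ in the hyperbolic
$3$-space}, Ann. of Math. (2) \textbf{137} (1993), 611--638.

\bibitem[UY2]{UY2}
M.~Umehara and K.~Yamada,
\emph{Metrics of constant curvature $1$ with three conical singularities on
the $2$-sphere}, Illinois J. Math. \textbf{44} (2000), 72--94.

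\bibitem[Yu]{Yu}
Z.~Yu,
\emph{Surfaces of constant mean curvature one in the hyperbolic three-space
with irregular ends}, T\^ohoku Math. J. \textbf{53} (2001), 305--318.

\end{thebibliography}

\end{document}
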